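# Higher semistability and a sharp comparison of naive and true homotopy groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwede characterized semistable symmetric spectra by the action of the injection monoid on their naive homotopy groups. He also described a spectral sequence from naive to true homotopy groups, which collapses rationally. We show that the characterization and the spectral sequence are the case $d=0$ of results valid for every $d\ge0$. We replace rational collapse by an optimal integral bound: in degree $\le d$, the higher Tor groups are killed by $d!$. We give an optimal criterion for having degree $\le d$ that only counts generators of homotopy groups. Finally, we show that the smash product of symmetric spectra of simplicial sets is not fully homotopical, answering a question of Sagave and Schwede.

## 1. Introduction

We follow the conventions of Schwede's paper [S] and cite the numbering of its August 2006 version. For a symmetric spectrum $X$, write $\pi_qX=\operatorname{colim}_n\pi_{q+n}X_n$ for the naive homotopy groups and $\pi^{\rm true}_qX$ for the true ones. The monoid $M$ of injective self-maps of $\omega=\{1,2,\dots\}$ acts tamely on $\pi_qX$. Let $I$ be the category of finite sets and injections, and $I_{\le d}$ its full subcategory of sets of size at most $d$.

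### Known results

Building on [HSS] and [Sh], Schwede proved the following.

* **(S1)** $X$ is semistable, that is, admits a $\pi_*$-isomorphism to an $\Omega$-spectrum, if and only if $M$ acts trivially on $\pi_*X$ [S, 4.1].
* **(S2)** There is a strongly convergent spectral sequence [S, (5.1)]
$$E^2_{p,q}=\operatorname{Tor}^{\mathbb Z[M]}_p(\mathbb Z,\pi_qX)\Longrightarrow\pi^{\rm true}_{p+q}X,$$
with edge map $\bar c_q:\mathbb Z\otimes_M\pi_qX\to\pi_q^{\rm true}X$.
* **(S3)** The groups $E^2_{p,q}$ are torsion for $p>0$, so $\bar c_q$ is a rational isomorphism [S, 5.7].
* **(S4)** If every $\pi_qX$ is a finitely generated abelian group, then $X$ is semistable [S, 4.3].

Criterion (S1) has since been carried over to motivic and equivariant spectra [HH, Ha]. To my knowledge, (S1)–(S4) remain the best results of their kind for ordinary symmetric spectra.

Three later developments concern functors on $I$. Djament and Vespa introduced weakly polynomial functors [DV, Dj]. Patzt and Wiltshire-Gordon determined the eventual additive structure of finitely presented functors [PW]. Arro constructed polynomial approximations of functors from $I$ to a stable $\infty$-category [A]. We use ideas or results from all three.

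### New results

Put
$$\varepsilon_k=\prod_{i=1}^k\bigl(1-(2i{-}1\ \ 2i)\bigr)\in\mathbb Z[M].$$
A tame module $W$ has **degree $\le d$** if $\varepsilon_{d+1}W=0$. Lemma 2.1 identifies this with the weak degree of [DV]; in particular, degree $\le0$ means trivial action. A symmetric spectrum has degree $\le d$ if all its naive homotopy groups do. For example, the free and semifree spectra generated in level $d$ have degree $\le d$.

Let $Q_dW$ be the largest quotient of $W$ of degree $\le d$. Its left derived functors $L_pQ_d$ are defined in §4, and $L_pQ_0=\operatorname{Tor}_p^{\mathbb Z[M]}(\mathbb Z,-)$.

Call $Y$ an **$\Omega$-spectrum of order $d$** if, for every finite set $T$, the cube of spaces
$$U\longmapsto\Omega^UY(U\sqcup T),\qquad U\subseteq\{1,\dots,d+1\},$$
is homotopy cartesian. A **$d$-replacement** of $X$ is a morphism $f:X\to Y$ to such a spectrum whose $d$-fold shift $\operatorname{sh}^df$ is a stable equivalence. For $d=0$ these are $\Omega$-spectra and stably fibrant replacements.

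**Theorem A.** *Let $d\ge0$.*

1. *Every symmetric spectrum $X$ has a $d$-replacement $f:X\to Y$. For any such $f$ there is a strongly convergent spectral sequence*
$$E^2_{p,q}=L_pQ_d(\pi_qX)\Longrightarrow\pi_{p+q}Y,$$
*with edge map induced by $f$.*
2. *$X$ admits a $\pi_*$-isomorphism to an $\Omega$-spectrum of order $d$ if and only if $\varepsilon_{d+1}\pi_*X=0$.*
3. *A morphism $g$ between spectra of degree $\le d$ is a $\pi_*$-isomorphism if and only if $\operatorname{sh}^dg$ is a stable equivalence. Inverting these morphisms gives the homotopy category of $I_{\le d}$-diagrams of spectra.*

The case $d=0$ gives (S1) and (S2). The next theorem sharpens (S3). Let $a_q$ be the product of the exponents of the stable stems $\pi_1^s,\dots,\pi_q^s$, with $a_0=1$.

**Theorem B.**

1. *If $W$ is tame of degree $\le d$, then*
$$d!\cdot\operatorname{Tor}^{\mathbb Z[M]}_p(\mathbb Z,W)=0\quad\text{for all }p\ge1.$$
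*For every $d$ and every $p\geq 1$, the group $\mathbb Z/d!$ occurs.*
2. *If $X$ has degree $\le d$, then $\bar c_q$ is an isomorphism after inverting $d!$.*
3. *If moreover $\pi_jX=0$ for $j<0$, then the kernel and cokernel of $\bar c_q$ are killed by $a_q^2\,d!$. For every $q\ge1$, each of them can be $\mathbb Z/d!$. For $d\ge2$ there is no bound independent of $q$.*

Every tame module is an increasing union of submodules of finite degree, so (1) implies (S3) for all $X$. The third theorem sharpens (S4). Put $b_k(n)=\binom nk-\binom n{k-1}$.

**Theorem C.** *Suppose that, for infinitely many $n$, the image of $\pi_{q+n}X_n\to\pi_qX$ is generated as an abelian group by fewer than $b_{d+1}(n)$ elements. Then $\pi_qX$ has degree $\le d$. In particular, if for each $q$ there are infinitely many $n$ for which this image has*

* *fewer than $n-1$ generators, then $X$ is semistable;*
* *fewer than $n(n-3)/2$ generators, then every $\bar c_q$ is an isomorphism;*
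* *fewer than $b_\ell(n)$ generators, with $\ell$ prime, then every $\bar c_q$ is an $\ell$-local isomorphism.*

*Each assertion becomes false if "fewer than" is replaced by "at most".*

The last theorem shows that two hypotheses cannot be removed: finite degree in Theorem A(3), and cofibrancy in the smash product results [S, 4.9, 4.10].

**Theorem D.**

1. *There is a symmetric spectrum with $\pi_0\ne0$ all of whose iterated shifts are stably contractible.*
2. *There are levelwise weakly contractible symmetric spectra of simplicial sets $A$ and $B$ such that $A\wedge A$ is not stably contractible and $A\wedge B$ is not semistable.*

Sagave and Schwede asked whether the smash product of symmetric spectra of simplicial sets preserves stable equivalences without cofibrancy hypotheses [SS, Question 1.4]. Part (2) shows that it does not.

## 2. The degree of a tame module

Let $W$ be tame. An element $x$ is *supported* on a finite set $A\subset\omega$ if every $f\in M$ that fixes $A$ pointwise fixes $x$. In that case, for any $f\in M$, the element $fx$ depends only on $f|_A$ and is supported on $f(A)$; see [S, 2.1].

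Write $W^{(n)}$ for the group of elements supported on $\mathbf n=\{1,\dots,n\}$. An *$I$-functor* is a functor $F:I\to\mathcal Ab$, and $F(\omega)=\operatorname{colim}_nF(\mathbf n)$ is its associated tame module. The groups $W^{(n)}$ form an $I$-functor $W^{(\bullet)}$ with associated module $W$. We write $\mathcal P_n$ for the module associated with $\mathbb Z[I(\mathbf n,-)]$.

Let $W(1)$ be $W$ with the action through $f\mapsto1\times f$, and let $s(i)=i+1$. By [S, 2.3], the $M$-linear map $s:W\to W(1)$ is injective, and it is surjective exactly when the action is trivial. So
$$\Delta W=W(1)/sW$$
is an exact functor, and it vanishes precisely on trivial modules.

**Lemma 2.1.** *$\Delta^kW=0$ if and only if $\varepsilon_kW=0$.*

*Proof.* Let $W_i$ consist of the elements supported on a finite set not containing $i$. This is the image of the action of the increasing injection that omits only $i$. By induction, $\Delta^kW=W/(W_1+\dots+W_k)$ as a group.

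Suppose $\varepsilon_kW=0$, and let $x$ be supported on $A$. Choose distinct $b_1,\dots,b_k\notin A\cup\mathbf k$. The element $\prod_i(1-(i\ b_i))$ is conjugate to $\varepsilon_k$, so it kills $x$. Expanding, we write $x$ as a signed sum of the elements $\prod_{i\in U}(i\ b_i)\,x$ with $U\neq\emptyset$. Each lies in $W_i$ for any $i\in U$. Hence $\Delta^kW=0$.

Conversely, suppose $\Delta^kW=0$. Let $a_1,b_1,\dots,a_k,b_k$ be distinct, and let $x$ be supported on $A$. We show that
$$\prod_i\bigl(1-(a_i\ b_i)\bigr)x=0.\tag{2.1}$$

First assume that no $b_i$ lies in $A$. Applying a permutation to $W=\sum W_i$ gives $W=\sum W_{a_i}$. So $x=\sum x_i$, with $x_i$ supported on a finite set $A_i\not\ni a_i$. After applying a permutation that fixes $A\cup\{a_1,\dots,a_k\}$ pointwise, we may assume that $b_i\notin A_i$ as well. Then $(a_i\ b_i)$ fixes $x_i$. The factors in (2.1) commute, so (2.1) follows.

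In general, choose distinct $c_1,\dots,c_k$ outside $A$ and different from all $a_j,b_j$. For a triple $(a,b,c)=(a_i,b_i,c_i)$, put $t_1=(a\ c)$, $t_2=(a\ b)$ and $t_3=(b\ c)$. Then $(a\ b)=t_3t_2t_1$, so
$$1-(a\ b)=(1-t_1)+(1-t_2)t_1+(1-t_3)t_2t_1.$$
Each summand has the form $(1-t)g$, where the transposition $t$ moves $g(c)$. The $k$ triples are disjoint. So the left side of (2.1) is a sum of terms $\prod_i(1-t^{(i)})\cdot gx$, where the $t^{(i)}$ are disjoint transpositions and $t^{(i)}$ moves $g(c_i)\notin g(A)$. These terms vanish by the first case. ∎

Thus modules of degree $\le d$ are closed under submodules, quotients, sums and extensions.

A module generated by elements supported on sets of size $\le d$ has degree $\le d$, because such a set misses one of the $d+1$ pairs in $\varepsilon_{d+1}$. In particular, any tame $W$ is the union of the submodules $\mathbb Z[M]\,W^{(d)}$, which have degree $\le d$.

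## 3. Symmetric spectra and diagrams on $I$

Let $\mathcal C$ be the $\infty$-category $Sp$ of spectra or the derived $\infty$-category $D(\mathbb Z)$, and let $\mathbb 1$ be its unit. In $D(\mathbb Z)$, $\pi_*$ means homology. We regard $I$-functors as objects of $\mathcal C^I$ concentrated in dimension zero. For $E\in\mathcal C^I$ there is a natural map
$$c:\ E(\omega):=\operatorname{colim}_nE(\mathbf n)\longrightarrow E_{hI}:=\operatorname{colim}_IE.$$
The groups $\pi_*E(\omega)$ are tame $M$-modules. An *$\omega$-equivalence* is a map that induces isomorphisms on them.

By [S, 5.4], the Bousfield–Kan spectral sequence for $E_{hI}$ has $E^2$-term $\operatorname{Tor}^{\mathbb Z[M]}_p(\mathbb Z,\pi_qE(\omega))$. Higher Tor groups of trivial modules vanish [S, 5.3]. This gives two facts.

* **(F1)** An $\omega$-equivalence induces an equivalence on $(-)_{hI}$.
* **(F2)** If $M$ acts trivially on $\pi_*E(\omega)$, then $c$ is an equivalence.

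Put $(\operatorname{sh}E)(T)=E(\mathbf 1\sqcup T)$ and $\Delta E=\operatorname{cofib}(E\to\operatorname{sh}E)$. Then $(\Delta^kE)(T)$ is the total cofibre of the cube $U\mapsto E(U\sqcup T)$, for $U\subseteq\mathbf k$. At $\omega$, the map $E\to\operatorname{sh}E$ induces the injection $s$. Therefore
$$\pi_*(\Delta E)(\omega)=\Delta\,\pi_*E(\omega).$$

We say that $E$ has *degree $\le d$* if $\pi_*E(\omega)$ does. By Lemma 2.1, this means $(\Delta^{d+1}E)(\omega)=0$. These objects form a stable subcategory. It contains Arro's category of $d$-polynomial objects,
$$\mathrm{Pol}_d=\{E:\Delta^{d+1}E=0\}.$$

To compare with symmetric spectra, model $Sp^I$ by strict functors to orthogonal spectra. For an orthogonal spectrum $A$, let $A\to A^f$ be the standard $\Omega$-spectrum replacement, $A^f(V)=\operatorname{tel}_k\Omega^kA(V\oplus\mathbb R^k)$. Put $\Omega^\infty A=(A^f)_0$. These functors are continuous and pointed, so they have assembly maps. Define
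$$(\Phi X)(T)=\Omega^T\Sigma^\infty X(T),\qquad(\Psi E)(T)=\Omega^\infty\bigl(E(T)\wedge S^T\bigr).$$
The structure maps of the symmetric spectrum $\Psi E$ come from assembly and the functoriality of $E$. The functor $\Psi$ takes objectwise equivalences to level equivalences.

The diagram $\Phi X$ is Shipley's $\mathcal D_X$. Her theorem gives a natural isomorphism $\pi_*(\Phi X)_{hI}\cong\pi^{\rm true}_*X$, under which $c$ induces the edge map of (S2); see [Sh, 3.1.6] and [S, §5].

**Lemma 3.1.**

(a) *There are natural isomorphisms of $M$-modules $\pi_*(\Phi X)(\omega)\cong\pi_*X$ and $\pi_*\Psi E\cong\pi_*E(\omega)$.*

(b) *There are natural $\pi_*$-isomorphisms $X\to X'\leftarrow\Psi\Phi X$, the second a level equivalence. There are natural $\omega$-equivalences $\Phi\Psi E\to E'\leftarrow E$.*

(c) *$\operatorname{sh}^df$ is a stable equivalence if and only if $(\operatorname{sh}^d\Phi f)_{hI}$ is an equivalence.*

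(d) *If $E\in\mathrm{Pol}_d$, then $\Psi E$ is an $\Omega$-spectrum of order $d$.*

(e) *An $\Omega$-spectrum of order $d$ has degree $\le d$.*

*Proof.* (a) The first isomorphism is [S, 1.6]. The second comes from $\pi_{q+n}(E(\mathbf n)\wedge S^n)\cong\pi_qE(\mathbf n)$. The degree of a permutation of $S^n$ cancels the sign in the definition of the $M$-action.

(b) Take $X'(T)=\Omega^\infty\Sigma^\infty X(T)$. The unit $X\to X'$ is a $\pi_*$-isomorphism by [S, 1.6]. The map $\Psi\Phi X\to X'$ is induced by the evaluation equivalences $(\Omega^TA)\wedge S^T\to A$.

Take $E'(T)=\Omega^T(E(T)\wedge S^T)^f$. The unit $E\to E'$ is an objectwise equivalence. The counit $\Sigma^\infty(A^f)_0\to A^f$ gives $\Phi\Psi E\to E'$. At $\omega$, its composite with the first isomorphism of (a), applied to $\Psi E$, is the second isomorphism of (a).

(c) This follows from Shipley's theorem and $\operatorname{sh}^d\Phi X\cong\Omega^d\Phi(\operatorname{sh}^dX)$.

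(d) The cube $U\mapsto E(U\sqcup T)$ is cocartesian, hence cartesian. So the cube of spaces $U\mapsto\Omega^\infty(E(U\sqcup T)\wedge S^T)$ is homotopy cartesian. The adjoints of the assembly maps give an objectwise weak equivalence from it to the cube $U\mapsto\Omega^U(\Psi E)(U\sqcup T)$.

(e) Let $\bar RY$ be the homotopy fibre of $Y\to\Omega\operatorname{sh}Y$. Up to sign, this map induces $s$ on homotopy groups [S, (3.17)]. Hence $\pi_q\bar RY\cong\Delta\pi_{q+1}Y$. The space $(\bar R^{d+1}Y)(T)$ is the total homotopy fibre of the defining cube, so it is weakly contractible. Thus $\Delta^{d+1}\pi_*Y=0$. ∎

## 4. Proof of Theorem A

### Polynomial approximation

Lemmas 4.1 and 4.3 are contained in, or follow from, Arro's work [A]. We include short proofs.

Let $\mathbf y_U=\mathbb 1[I(U,-)]$ and $\mathbf y_n=\mathbf y_{\mathbf n}$. These objects generate $\mathcal C^I$, and $(\mathbf y_n)_{hI}=\mathbb 1$. The left adjoint $K$ of $\operatorname{sh}$ satisfies
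$$(KE)(T)=\bigoplus_{t\in T}E(T\setminus t),\qquad K\mathbf y_n=\mathbf y_{n+1}.$$
The transformation $K\to\mathrm{Id}$ corresponding to $\mathrm{Id}\to\operatorname{sh}$ is the sum of the maps $E(T\setminus t)\to E(T)$. Its fibre $J$ is left adjoint to $\Delta$.

Thus $\mathrm{Pol}_d$ is the right orthogonal of the objects $J^{d+1}\mathbf y_n$ and their suspensions and desuspensions. So there is a reflection $\eta:E\to\mathbf P_dE$ onto $\mathrm{Pol}_d$. Since $\mathrm{Pol}_d$ is closed under colimits, the endofunctor $\mathbf P_d$ preserves colimits.

**Lemma 4.1.** *Left Kan extension is an equivalence $\mathcal C^{I_{\le d}}\to\mathrm{Pol}_d$.*

*Proof.* We have $\Delta\mathbf y_n=\mathbf y_{n-1}^{\oplus n}$ and $\Delta \mathbf y_0=0$, so $\mathbf y_n\in\mathrm{Pol}_d$ for $n\le d$. Hence left Kan extension, which is fully faithful, lands in $\mathrm{Pol}_d$. If $E\in\mathrm{Pol}_d$ and $|T|>d$, then $E(T)$ is the colimit of a punctured cube of values on smaller sets. By induction on $|T|$, a map in $\mathrm{Pol}_d$ that is an equivalence on $I_{\le d}$ is an equivalence. Apply this to the counit. ∎

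Let $G_k=J^k\mathbf y_0$. It corepresents $E\mapsto(\Delta^kE)(\emptyset)$, so it is the total fibre of the cube $U\mapsto\mathbf y_U$, for $U\subseteq\mathbf k$. Consequently
$$\mathbf P_dG_k=G_k\quad(k\le d),\qquad\mathbf P_dG_k=0\quad(k>d).\tag{4.1}$$

**Lemma 4.2.** *Each $\mathbf y_n$ is a finite iterated extension of objects $G_k$. Each $G_k(\omega)$ is connective, and for $\mathcal C=D(\mathbb Z)$ it is concentrated in dimension zero.*

*Proof.* The first claim follows by induction from $\mathbf y_{n+1}=K\mathbf y_n$ and the fibre sequences $G_{k+1}\to KG_k\to G_k$. For the second, consider
$$(JE)(\omega)\longrightarrow\bigoplus_{t\in\omega}E(\omega\setminus t)\longrightarrow E(\omega).$$
Here $E(\omega\setminus t)$ is the colimit over the finite subsets of $\omega\setminus t$; it is abstractly equivalent to $E(\omega)$. The second map is onto on homotopy groups, because every class comes from a finite set. So $\pi_q(JE)(\omega)$ embeds in a sum of copies of $\pi_qE(\omega)$. Now induct, starting from $G_0(\omega)=\mathbb 1$. ∎

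**Lemma 4.3.** *The map $(\operatorname{sh}^d\eta)_{hI}$ is an equivalence for every $E$.*

*Proof.* Source and target preserve colimits, and the $G_k$ generate $\mathcal C^I$. By (4.1), it suffices to prove $(\operatorname{sh}^dG_k)_{hI}=0$ for $k>d$.

Let $\mathrm{PI}(U)$ be the set of partially defined injections from $U$ to $\mathbf d$. The functor $I(U,\mathbf d\sqcup-)$ is a disjoint union of representable functors, indexed by $\mathrm{PI}(U)$. So $(\operatorname{sh}^dG_k)_{hI}$ is the total fibre of the cube $U\mapsto\mathbb 1[\mathrm{PI}(U)]$, with maps given by restriction.

Filter this cube by the size of the domain of a partial injection. The associated graded is a sum of cubes, one for each $\phi\in\mathrm{PI}(\mathbf k)$. The cube for $\phi$ has value $\mathbb 1$ when $U$ contains the domain of $\phi$, and $0$ otherwise. Since $k>d$, some $i\in\mathbf k$ lies outside that domain. The cube is constant in direction $i$, so its total fibre vanishes. ∎

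### Recognition by naive homotopy groups

**Proposition 4.4.**

(a) *If $E$ has degree $\le d$ and $(\operatorname{sh}^dE)_{hI}=0$, then $E(\omega)=0$.*

(b) *$E$ has degree $\le d$ if and only if $\eta:E\to\mathbf P_dE$ is an $\omega$-equivalence.*

(c) *$\mathbf P_df$ is an equivalence if and only if $(\operatorname{sh}^df)_{hI}$ is. In particular, $\mathbf P_d$ inverts $\omega$-equivalences.*

*Proof.* (a) The functor $\mathbf 1\sqcup-$ induces a map $(\operatorname{sh}E)_{hI}\to E_{hI}$, which is a retraction of the natural map. Hence $(\operatorname{sh}^kE)_{hI}=0$ for all $k\le d$. Taking total cofibres gives $(\Delta^kE)_{hI}=0$ for all $k\le d$.

We prove $(\Delta^kE)(\omega)=0$ by downward induction, starting from $k=d+1$. If it holds for $k+1$, then $M$ acts trivially on $\pi_*(\Delta^kE)(\omega)$. By (F2), $(\Delta^kE)(\omega)\simeq(\Delta^kE)_{hI}=0$.

(b) If $E$ has degree $\le d$, so does the fibre of $\eta$. Apply Lemma 4.3 and (a) to this fibre. The converse is clear.

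(c) Suppose $E\in\mathrm{Pol}_d$ and $E(\omega)=0$. If $\Delta^{k+1}E=0$, then $\Delta^kE$ takes all injections to equivalences and vanishes at $\omega$, so $\Delta^kE=0$. By downward induction, $E=0$.

Together with (a), this shows that $(\operatorname{sh}^d-)_{hI}$ detects equivalences in $\mathrm{Pol}_d$. Lemma 4.3 gives the first assertion. The second follows from (F1), since $\operatorname{sh}$ preserves $\omega$-equivalences. ∎

By (c), $\eta$ is characterized as a map to an object of $\mathrm{Pol}_d$ that is inverted by $(\operatorname{sh}^d-)_{hI}$. Hence $\mathbf P_d$ commutes with the forgetful functor $D(\mathbb Z)^I\to Sp^I$.

Put $\Lambda E=(\mathbf P_dE)(\omega)$. This functor preserves colimits. By (4.1) and Lemma 4.2, every $\Lambda\mathbf y_n$ is connective. So $\Lambda$ takes objectwise connective diagrams to connective objects. The same two facts show:
$$\text{for }\mathcal C=D(\mathbb Z),\ \ \Lambda\mathbf y_n\text{ is concentrated in dimension }0\text{ and }\mathcal P_n\to\pi_0\Lambda\mathbf y_n\text{ is onto.}\tag{4.2}$$
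For the surjectivity, note that the fibre of $\mathbf y_n\to\mathbf P_d\mathbf y_n$ is an iterated extension of objects $G_k$ with $k>d$.

The functor $F\mapsto Q_d(F(\omega))$ on $I$-functors is right exact. Define $L_pQ_d(W)$ as the value of its $p$th left derived functor on $W^{(\bullet)}$. For $d=0$ this is $\operatorname{Tor}^{\mathbb Z[M]}_p(\mathbb Z,W)$, by [S, 5.4].

**Lemma 4.5.** *For every $I$-functor $F$, there is a natural isomorphism $\pi_p\Lambda F\cong L_pQ_d(F(\omega))$.*

*Proof.* We may work in $D(\mathbb Z)$. The functors $\pi_p\Lambda$ form a homological $\delta$-functor, which is zero for $p<0$. By (4.2), they vanish on projectives for $p>0$. So they are the left derived functors of $\pi_0\Lambda$.

The module $\pi_0\Lambda F$ has degree $\le d$, so $\eta$ induces a map $Q_d(F(\omega))\to\pi_0\Lambda F$. Both sides are right exact and preserve sums. To see that this map is bijective, it therefore suffices to take $F=\mathbf y_n$. Then it is onto by (4.2).

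For injectivity, put $W=Q_d\mathcal P_n$. The quotient map $\mathcal P_n\to W$ comes from a map $\mathbf y_n\to W^{(\bullet)}$. By Proposition 4.4(b), $\pi_0\Lambda W^{(\bullet)}=W$. So $W\to\pi_0\Lambda\mathbf y_n$ has a left inverse.

Finally, $F\to F(\omega)^{(\bullet)}$ is an $\omega$-equivalence, so $\Lambda$ inverts it. ∎

**Proof of Theorem A.** (1) By Lemma 3.1(b), we have a morphism
$$X\longrightarrow X'\simeq\Psi\Phi X\longrightarrow\Psi\mathbf P_d\Phi X$$
in the level homotopy category. Its target is an $\Omega$-spectrum of order $d$, by Lemma 3.1(d). Its $d$-fold shift is a stable equivalence, by Lemmas 3.1(b), 3.1(c) and 4.3.

Represent this morphism as $X\leftarrow X^c\to Y'$, with a level equivalence on the left and a cofibration on the right. Let $Y$ be the pushout. The level model structure is left proper [MMSS, 6.5], so $Y'\to Y$ is a level equivalence. Thus $X\to Y$ is a $d$-replacement.

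For any $d$-replacement, Lemma 3.1(c),(e) and Proposition 4.4 give
$$\Lambda\Phi X\simeq\Lambda\Phi Y\simeq(\Phi Y)(\omega).$$
So $\pi_*\Lambda\Phi X=\pi_*Y$. Apply $\Lambda$ to the objectwise Whitehead filtration $\tau_{\ge q}\Phi X$. By Lemma 4.5, the resulting spectral sequence has the stated $E^2$-term and edge map. The spectrum $\Lambda\tau_{\ge q}\Phi X$ is $q$-connective, and the colimit as $q\to-\infty$ is $\Lambda\Phi X$. This gives strong convergence.

(2) Necessity is Lemma 3.1(e). For sufficiency, take a $d$-replacement $f$ and apply Proposition 4.4(a) to the fibre of $\Phi f$.

(3) Shifting preserves $\pi_*$-isomorphisms, and these are stable equivalences. The converse is Proposition 4.4(a) applied to the fibre of $\Phi g$.

By Lemma 3.1(a),(b), the localization in question is equivalent to the category of objects of degree $\le d$ in $\mathrm{Ho}(Sp^I)$, localized at the $\omega$-equivalences. On those objects, $\mathbf P_d$ is a reflection onto $\mathrm{Ho}(\mathrm{Pol}_d)$. By Proposition 4.4, it inverts exactly the $\omega$-equivalences. Lemma 4.1 completes the proof. ∎

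## 5. A transfer, and the proof of Theorem B

The order of a finite group kills its higher homology because of the transfer. We construct an analogous map for $I_{\le d}$. Proposition 4.4(b) makes it available for every diagram of degree $\le d$.

**Proposition 5.1.** *For $E\in D(\mathbb Z)^I$ of degree $\le d$, there is a natural map $t:E_{hI}\to E(\omega)$ such that the induced maps*
$$\bar c:\mathbb Z\otimes_M\pi_qE(\omega)\to\pi_qE_{hI},\qquad\bar t:\pi_qE_{hI}\to\mathbb Z\otimes_M\pi_qE(\omega)$$
*satisfy $\bar c\,\bar t=d!$ and $\bar t\,\bar c=d!$.*

*Proof.* By Proposition 4.4(b) and (F1), we may replace $E$ by $\mathbf P_dE$. By Lemma 4.1 and the Yoneda lemma,
$$E_{hI}=\mathbb Z\otimes^{\mathbb L}_{I_{\le d}}E,\qquad E(\mathbf d)=\mathbb Z[I(-,\mathbf d)]\otimes^{\mathbb L}_{I_{\le d}}E.$$
The canonical map $E(\mathbf d)\to E_{hI}$ is induced by the augmentation. For $|T|\le d$, define
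$$\tau_T:\mathbb Z\to\mathbb Z[I(T,\mathbf d)],\qquad1\longmapsto(d-|T|)!\sum_{\alpha\in I(T,\mathbf d)}\alpha.$$
Given an injection $T'\to T$, each injection $T'\to\mathbf d$ has exactly $(d-|T'|)!/(d-|T|)!$ extensions to $T$. So $\tau$ is a map of contravariant functors on $I_{\le d}$. Its composite with the augmentation is $d!$. Let $t$ be the composite
$$E_{hI}\xrightarrow{\ \tau\otimes E\ }E(\mathbf d)\longrightarrow E(\omega).$$
Then $ct=d!$.

For the other composite, let $x\in\pi_qE(\omega)$. It is represented by a map $\Sigma^q\mathbf y_n\to E$, which extends over $\Sigma^q\mathbf P_d\mathbf y_n$. By naturality, we may assume $E=\Sigma^q\mathbf P_d\mathbf y_n$.

By (4.2), $E(\omega)$ is then concentrated in dimension $q$. The Bousfield–Kan spectral sequence shows that $\bar c$ is an isomorphism in that dimension. So $\bar c\,\bar t\,\bar c=d!\,\bar c$ implies $\bar t\,\bar c=d!$. ∎

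**The upper bounds in Theorem B.** For (1), take $E=W^{(\bullet)}$. For $p\ge1$, multiplication by $d!$ on $\pi_pE_{hI}=\operatorname{Tor}_p^{\mathbb Z[M]}(\mathbb Z,W)$ factors through $\pi_pE(\omega)=0$. Part (2) follows from (1) and (S2).

For (3), we use the standard bound on the stable Hurewicz map (compare [Ar]). For a connective spectrum $A$, the fibre of $A\to H\mathbb Z\wedge A$ is $\tau_{\ge1}\mathbb S\wedge A$. Its $j$th homotopy group is filtered by subquotients of the groups $H_{j-i}(A;\pi_i^s)$, for $1\le i\le j$. Hence $a_q$ kills the kernel and cokernel of $h:\pi_qA\to H_qA$.

For $z\in H_qA$, choose $x$ with $h(x)=a_qz$ and put $g(z)=a_qx$. This is a well-defined homomorphism with $gh=a_q^2$. It commutes with every pair of homomorphisms that commutes with $h$.

Now let $E=\Phi X$. The spectrum $E(\omega)$ is connective by assumption, and $E_{hI}$ is connective by (S2). The diagram $H\mathbb Z\wedge E\in D(\mathbb Z)^I$ has degree $\le d$, because smashing commutes with $\Delta$ and with colimits. Let $\bar t$ be its transfer. The maps $g$ and $h$ commute with $c$ and with the $M$-action. Therefore
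$$u=g\,\bar t\,h:\ \pi_q^{\rm true}X\longrightarrow\mathbb Z\otimes_M\pi_qX$$
satisfies $u\bar c_q=a_q^2\,d!$ and $\bar c_qu=a_q^2\,d!$.

**Sharpness.** Fix $p\ge1$. Dimension shifting in Tate cohomology gives a $\Sigma_d$-module $B$ with
$$H_p(\Sigma_d;B)\cong\widehat H^0(\Sigma_d;\mathbb Z)=\mathbb Z/d!.$$
The module $W=\mathcal P_d\otimes_{\Sigma_d}B$ has degree $\le d$. By [S, 5.8], $\operatorname{Tor}_p^{\mathbb Z[M]}(\mathbb Z,W)=H_p(\Sigma_d;B)$. This proves sharpness in (1).

The Eilenberg–Mac Lane spectrum $HW$ has naive homotopy $W$, concentrated in dimension $0$. Its true homotopy is $\operatorname{Tor}_*^{\mathbb Z[M]}(\mathbb Z,W)$ [S, 5.6]. Taking $p=q$ gives $\operatorname{coker}\bar c_q=\mathbb Z/d!$.

Next take $p=q+1$, and let $X$ be the homotopy fibre of a stably fibrant replacement of $HW$. It is stably contractible. The long exact sequence shows that $X$ has degree $\le d$ and no negative homotopy groups. It also shows that $\pi_qX=\mathbb Z/d!$, with trivial action. So $\ker\bar c_q=\mathbb Z/d!$.

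Finally, let $E(T)=ku\wedge\binom T2_+$, so that $E=ku\wedge(\mathbf y_2)_{h\Sigma_2}$. Then $\Psi E$ has degree $\le2$, and its naive homotopy lies in even nonnegative dimensions. But
$$\pi^{\rm true}_{2i-1}\Psi E=ku_{2i-1}(\mathbb{RP}^\infty)=\mathbb Z/2^i.$$
So there is no bound independent of $q$. ∎

## 6. Proof of Theorem C

We use two results.

* Finitely generated $I$-functors are finitely presented [CEFN, Theorem A].
* For a finitely presented $I$-functor $V$, there are abelian groups $A_k$, almost all zero, with
$$V(\mathbf n)\cong\bigoplus_kA_k^{\oplus b_k(n)}\quad\text{for all large }n.$$
If $A_k=0$ for all $k>d$, then $V$ has polynomial degree $\le d$; in our notation, $\Delta^{d+1}V(\omega)=0$ [PW, Theorems A and C].

Let $F(\mathbf n)$ be the image of $\pi_{q+n}X_n$ in $\pi_qX$, taken to be zero if $q+n<2$. These groups form an $I$-functor. Suppose $\varepsilon_{d+1}x\ne0$ for some $x\in F(\mathbf m)$, and let $V\subseteq F$ be the subfunctor generated by $x$.

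By Lemma 2.1 and the quoted results, $A_k\ne0$ for some $k>d$. The group $A_k$ is finitely generated, so it surjects onto a cyclic group of prime order. Hence $V(\mathbf n)$ needs at least $b_k(n)\ge b_{d+1}(n)$ generators for all large $n$. The abelian group $F(\mathbf n)\supseteq V(\mathbf n)$ needs at least as many. This proves the first assertion. The three consequences follow from (S1) and Theorem B(2).

For sharpness, let $k\ge1$. Let $N(\mathbf n)$ be the group spanned by the squarefree monomials of degree $k$ in $z_1,\dots,z_n$. Let $V(\mathbf n)\subseteq N(\mathbf n)$ be spanned by the products $\prod_{i=1}^k(z_{u_i}-z_{v_i})$ with all $2k$ indices distinct. For $n\ge2k$, this is the integral Specht module of shape $(n-k,k)$, which is free of rank $b_k(n)$ [J].

The spectrum $X=\Psi V$ has $\pi_nX_n=V(\mathbf n)$, and $\pi_qX=0$ for $q\neq0$. The element $\varepsilon_k$ multiplies $\prod_i(z_{2i-1}-z_{2i})$ by $2^k$. So $\pi_0X$ does not have degree $\le k-1$. For $k=1$, this says that $X$ is not semistable.

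Now let $k=\ell$ be prime. The element $\varepsilon_\ell$ sends each squarefree monomial of degree $\ell$ to $0$ or to $\pm\prod_i(z_{2i-1}-z_{2i})$. So $N(\omega)/V(\omega)$ has degree $\le\ell-1$. By Theorem B, its higher Tor groups vanish $\ell$-locally. Since $N(\omega)=\mathcal P_\ell\otimes_{\Sigma_\ell}\mathbb Z$, we get
$$(\pi^{\rm true}_{2\ell-3}X)_{(\ell)}\cong H_{2\ell-3}(\Sigma_\ell;\mathbb Z)_{(\ell)}=\mathbb Z/\ell,$$
whereas $\pi_{2\ell-3}X=0$. This shows that the last two thresholds are optimal, since $b_2(n)=n(n-3)/2$. ∎

## 7. Proof of Theorem D

### A spectrum that no shift detects

Let $F(T)$ be the group of $\mathbb F_2$-valued functions on the set of total orders of $T$. Restriction of orders makes $F$ an $I$-functor. The constant functions show that $F(\omega)\ne0$.

Fix $n\ge0$ and put $V=\operatorname{sh}^nF$. We have
$$(K^2V)(T)=\bigoplus_{(a,b)}V(T\setminus\{a,b\}),$$
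where the sum is over ordered pairs of distinct elements of $T$. The transformation $K\to\mathrm{Id}$ induces an equivalence on $(-)_{hI}$, as one checks on the generators $\mathbf y_m$. Hence so does the sum of the structure maps, $e:K^2V\to V$.

Let $\sigma$ be the involution of $K^2V$ that exchanges $a$ and $b$. Since $e\sigma=e$, it induces the identity on $\pi_*(K^2V)_{hI}$.

Define $\phi:K^2V\to V$ on the summand $(a,b)$ by applying the structure map and multiplying by the indicator function of the orders in which $a<b$. This is natural in $T$, and $e=\phi+\phi\sigma$. On the homotopy groups of the colimits, the isomorphism $e_*$ therefore equals $2\phi_*=0$. So $V_{hI}=0$.

By Lemma 3.1, all shifts of $\Psi F$ are stably contractible, while $\pi_0\Psi F=F(\omega)\neq0$. This proves (1).

*Remark.* This example also disproves, for spectrum-valued functors, the conjecture in [A, §3] that the analytic objects are the right orthogonal complement of the torsion objects. By Proposition 4.4(c), $\mathbf P_dF=0$ for all $d$. So $F$ is left orthogonal to all analytic objects, which are the iterated limits of polynomial ones. The conjecture would then make $F$ a torsion object, built by colimits from finitely supported diagrams. This is impossible because $F(\omega)\ne0$.

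### The smash product

We now work with simplicial sets and identify $|S^1|$ with the one-point compactification $(0,1)^+$. Write $(v,t_1,\dots,t_n)$ for the coordinates of $(\Sigma^\infty S^1)_n=S^1\wedge S^n$. Let $D_n$ be the union of the base point and the simplicial subsets $\{v=t_i\}$, for $1\le i\le n$. These form a symmetric subspectrum $D$. Put
$$X=\Sigma^\infty S^1/D.$$

**Step 1: the group $\pi_2(X\wedge X)$.** The smash product preserves colimits in each variable. So $X\wedge X$ is the quotient of $\Sigma^\infty(S^1\wedge S^1)$ by the images of $D\wedge S^1$ and $S^1\wedge D$. Therefore $|X_n|=O_n^+$ and $|(X\wedge X)_n|=\widetilde O_n^{\,+}$, where
$$O_n=\{(v,t)\in(0,1)^{1+n}:t_i\ne v\text{ for all }i\},$$
$$\widetilde O_n=\{(v,w,t)\in(0,1)^{2+n}:t_i\ne v,\ t_i\ne w\text{ for all }i\}.$$

These sets are finite disjoint unions of open convex sets. Their compactifications are wedges of spheres, of dimension $n+1$ and $n+2$ respectively. The standard orientation identifies the top homology, and hence also the homotopy group in that dimension for $\widetilde O_n^{\,+}$, with the locally constant integer-valued functions.

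The structure map of $X\wedge X$ is the collapse onto the open subset $\widetilde O_{n+1}\subseteq\widetilde O_n\times(0,1)$. On functions, it adds a dummy variable $t_{n+1}$. A permutation changes the orientation by its sign, which cancels the sign in the definition of the $M$-action. So $\pi_2(X\wedge X)$ is the union of these groups of functions, and $M$ acts by renaming the variables $t_i$.

**Step 2: an invariant.** Define
$$\mathcal I(f)(v,w)=\int_{(0,1)^n}f(v,w,t)\,dt.$$
This is an $M$-invariant homomorphism from $\pi_2(X\wedge X)$ to the real-valued functions on $(0,1)^2$. By (S3), it factors through $\mathbb Q\otimes\pi_2^{\rm true}(X\wedge X)$. It sends the indicator function of $\{t_1<v,\ t_1<w\}$ to $\min(v,w)$, which is not a polynomial.

**Step 3: the derived smash product gives only polynomials.** Let $Z=\bigvee_mF_mX_m$, a wedge of free symmetric spectra. Factor the counit $Z\to X$ as a cofibration $Z\to X^c$ followed by a level equivalence $X^c\to X$. Both $Z$ and $X^c$ are cofibrant.

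The map $Z\to X$ is split surjective in each level. So $Z\to X^c$ is onto on naive homotopy groups, and by (S3) it is onto on rational true homotopy groups. By the Künneth theorem, $Z\wedge Z\to X^c\wedge X^c$ is also onto on rational true homotopy groups.

We have $Z\wedge Z=\bigvee_{m,n}F_{m+n}(X_m\wedge X_n)$. By [S, (3.5)], its $\pi_2$ is generated as an $M$-module by the groups
$$\pi^s_{m+n+2}(X_m\wedge X_n)=\widetilde H_{m+1}(X_m)\otimes\widetilde H_{n+1}(X_n).$$
The map $X_m\wedge X_n\to(X\wedge X)_{m+n}$ is a reordering of coordinates followed by a collapse. It therefore sends $f\otimes g$ to
$$\pm f(v,t_1,\dots,t_m)\,g(w,t_{m+1},\dots,t_{m+n}).$$
The indicator function of a component of $O_m$ integrates to $v^j(1-v)^{m-j}$ for some $j$. So $\mathcal I$ sends each of these classes to a polynomial.

By Step 2, $X^c\wedge X^c\to X\wedge X$ is not onto on $\mathbb Q\otimes\pi_2^{\rm true}$. In particular, it is not a stable equivalence.

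**Step 4: the spectra $A$ and $B$.** Let $A$ be the mapping cone of $X^c\to X$. It is levelwise weakly contractible. Smashing with a cofibrant spectrum preserves level equivalences [HSS, 5.3.7]. So by Step 3, $X^c\wedge X\to X\wedge X$ is not a stable equivalence, and its cone $A\wedge X$ is not stably contractible.

The spectrum $A\wedge A$ is the cone of $A\wedge X^c\to A\wedge X$, whose source is levelwise weakly contractible. Hence $A\wedge A$ is not stably contractible. In particular, $W=\pi_q(A\wedge A)\ne0$ for some $q$.

Put $B=A\wedge F_1S^1$, which is also levelwise weakly contractible. By [S, 3.10, 3.13],
$$\pi_q(A\wedge B)\cong\mathbb Z[M]^+\otimes_MW=\bigoplus_{n\ge1}(1\ n)\otimes W,$$
where $\mathbb Z[M]^+$ carries the right action through $f\mapsto1\times f$, and $(1\ 1)$ denotes the identity. The transposition $(1\ 2)$ carries the first summand to the second. So the action is nontrivial, and $A\wedge B$ is not semistable by (S1). ∎
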